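\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ta}{\tilde{\alpha}_b}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Dynamical mass in large $N$ QED in a magnetic field\\ beyond the rainbow approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamical mass of fermions in QED in a magnetic field is studied for a large number of flavors $N$ at a fixed value of $\ta=N\alpha_b$. It is shown that the improved rainbow approximation does not give the leading term of $\ln m_{dyn}$ in the $1/N$ expansion. The mass has the form $m_{dyn}=\sqrt{|eB|}\exp[-NT(\ta)+o(N)]$, where $T$ is determined by a closed renormalization group equation that is exact in $\ta$. The solution of this equation is proved to reach strong coupling for every $\ta>0$. In the lowest Landau level theory, matching upper and lower bounds give $T=(\ln\ta)^{-5/3+o(1)}$ for $\ta\to\infty$. This law replaces the known result $m_{dyn}\simeq\sqrt{|eB|}\exp(-N)$. In particular, the mass does not become independent of $\alpha_b$ at strong coupling.
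\end{abstract}

\maketitle

\section{Introduction}

A constant magnetic field generates a fermion mass at an arbitrarily weak attraction \cite{GMS1}. This effect, the magnetic catalysis of chiral symmetry breaking, is due to the fermions in the lowest Landau level (LLL), which propagate in $1+1$ dimensions only (for a review see Ref.~\cite{review}).

In QED, the standard treatment is the improved rainbow approximation, with a bare vertex and a one-loop photon propagator \cite{QED2}. Gusynin, Miransky and Shovkovy \cite{largeN} applied it to a large number of flavors $N$. With $\alpha_b$ the coupling at the magnetic scale and $\ta\equiv N\alpha_b$, they obtained
\begin{equation}
m_{dyn}\simeq\sqrt{|eB|}\exp(-N),\qquad \ta\gg1 .
\label{old}
\end{equation}
The absence of $\alpha_b$ in this expression was interpreted as an infrared fixed point. A later study of the large $N$ problem \cite{LW} and the renormalization group (RG) treatment of Ref.~\cite{HIO} retain the same class of diagrams. On the other hand, it is known from the theory of metals in a strong magnetic field that crossed diagrams are as singular as ladder ones \cite{Yak,MPA}. The parquet equations used there are one-loop equations, and they do not apply when the screening is strong.

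In this paper, we will sum all the leading logarithms for $N\to\infty$ at an arbitrary fixed $\ta$. The mass is
\begin{equation}
m_{dyn}=\sqrt{|eB|}\exp\left[-NT(\ta)+o(N)\right],
\label{mass}
\end{equation}
where $T$ is the RG time at which the solution of Eq.~(\ref{flow}) below diverges. We will prove that $T$ is finite for every $\ta>0$. In the LLL theory considered in Ref.~\cite{largeN}, we will also prove that, for large $\ell\equiv\ln(\ta/\pi)$,
\begin{equation}
\ell^{-5/3}e^{-c\sqrt{\ln\ell}}\le T\le\ell^{-5/3}(\ln\ell)^{c},
\label{bounds}
\end{equation}
with a numerical constant $c$. Thus Eq.~(\ref{old}) is replaced by
\begin{equation}
m_{dyn}\simeq\sqrt{|eB|}\exp\left[-\frac{N}{(\ln\ta)^{5/3+o(1)}}\right],\qquad\ta\gg1 .
\label{new}
\end{equation}

The origin of the power $5/3$ is as follows. Let $k$ be the transverse momentum of a photon in units of $\sqrt{|eB|}$, and let $y(k)$ be the logarithm of its screening factor. At the magnetic scale, $y$ is of order $\ell$ for $k\lesssim\ell^{1/2}$. The LLL currents do not commute, so two screened modes induce screening of the mode with their total momentum. Therefore the screened region expands as the energy decreases, while $y$ drops. The dominant processes involve collinear momenta and conserve $\int d^2k\,|k|\,y\sim\ell^{5/2}$. When $y$ has dropped to order one, the region has radius $\ell^{5/6}$ and contains $\ell^{5/3}$ modes per flux quantum. These modes act like the colors of a Gross--Neveu model and produce a gap in an RG time of order $\ell^{-5/3}$.

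Our derivation of the RG equation is at the usual level of effective field theory. As is standard, we identify $m_{dyn}$ with the scale where the flow reaches strong coupling, and we assume that a regular solution exists up to that scale. The statements about $T$ are then proved without further approximations.

\section{Magnetic catalysis in large $N$ QED}

We set $|eB|=1$ and write $\int_k\equiv\int d^2k/2\pi$ for integrals over transverse momenta. The size of a set of momenta refers to this measure.

Let us take the gauge $\nabla_\perp\cdot A_\perp=0$. For longitudinal momenta $k_\parallel\ll k$, the Maxwell action of $A_\parallel$ reduces to $k^2|A_\parallel(k)|^2/2e^2$. The LLL fermions couple to the matrix field $\sum_k e^{-k^2/4}A_\parallel(k)\,t_k$, where $t_k=e^{ik\cdot X}$ and $X$ is the guiding center coordinate \cite{GHM}. The matrices $t_k$ obey the algebra \cite{GMP}
\begin{equation}
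[t_k,t_q]=2i\sin\left(\frac{k\times q}{2}\right)t_{k+q}.
\end{equation}
On a torus with $n$ flux quanta this is the algebra $u(n)$. The flavor-singlet chiral currents $J_\pm(k)$ form its affine extension at level $N$. The field $A_\parallel$ is auxiliary, and it induces the interaction $\sum_k\lambda(k)J_+(k)J_-(-k)$. The infrared theory is therefore an anisotropic non-Abelian Thirring model at a large level.

We use the standard parametrization, in which $\lambda=1$ corresponds to gauging the current. In it, the quadratic action of the auxiliary field is proportional to $(\lambda^{-1}+1)|A^T|^2+(\lambda^{-1}-1)|A^L|^2$, where $T$ and $L$ refer to the direction of $k_\parallel$. In QED, the corresponding coefficients are $k^2+M_\gamma^2e^{-k^2/2}$ and $k^2$, with $M_\gamma^2=2\ta/\pi$ \cite{QED2}. Hence, at the magnetic scale,
\begin{equation}
K\equiv\frac{1-\lambda}{1+\lambda}=\frac{k^2}{k^2+M_\gamma^2e^{-k^2/2}} .
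\label{init}
\end{equation}
A change of the matching scale by a factor of order one affects $K$ only at order $1/N$.

The beta function of such models is known to leading order in $1/N$ and to all orders in $\lambda$ \cite{Kut,GLM,SS}. For diagonal couplings, and generators normalized by ${\rm tr}\,t_at_b=\delta_{ab}$, it is
\begin{equation}
\frac{d\lambda_a}{d\ln\mu^2}=-\frac{1}{2N}\sum_{b,c}|f_{abc}|^2\,
\frac{(\lambda_b-\lambda_a\lambda_c)(\lambda_c-\lambda_a\lambda_b)}{(1-\lambda_b^2)(1-\lambda_c^2)} .
\label{beta}
\end{equation}
The normalization of the scale is checked below against the ladder. In our problem, translation invariance keeps the couplings diagonal. For $n\to\infty$, the sum $\sum_{b,c}|f_{abc}|^2$ becomes $2\int_{k_2}w$, where
\[
k_1+k_2+k_3=0,\qquad w=1-\cos(k_1\times k_2).
\]
Introducing $s=N^{-1}\ln(1/\mu)$, $y=-\ln K$ and $y_i=y(k_i)$, we obtain
\begin{equation}
\partial_sy_1=\int_{k_2}w\,b_1,\qquad
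b_1=e^{-y_1}\sinh^2\frac{y_2+y_3}{2}-e^{y_1}\sinh^2\frac{y_2-y_3}{2}.
\label{flow}
\end{equation}
The quantities $b_2$ and $b_3$ are defined by permutations. The flow preserves rotational invariance. It also preserves the condition $y\ge0$, since $b_1\ge0$ at $y_1=0$.

The function $u=1-K$ is $M_\gamma^2$ times the screened photon propagator, including the form factors of its vertices. The one-photon correction to $\bar\psi\psi$ then gives the anomalous dimension
\begin{equation}
\gamma_m=\frac{U}{N},\qquad U=\int_ku .
\end{equation}
We define $T$ as the time at which $U$ diverges. Since $N$ does not appear in Eq.~(\ref{flow}), the scale of the chiral instability has the form (\ref{mass}).

Let us see how Eq.~(\ref{old}) arises. To second order in $u$, one has $b_1=u_2u_3$, and Eq.~(\ref{flow}) is the parquet equation of Refs.~\cite{Yak,MPA}. The unit term in $w$ is the ladder, and the cosine is the crossed diagram. Keeping only the ladder gives $U'=U^2$, so that $T=1/U(0)$. If the factor $e^{-k^2/2}$ in the denominator of $u$ is also omitted, then
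\[
U(0)\to-\frac{\ta}{\pi}\,e^{\ta/\pi}\,{\rm Ei}\left(-\frac{\ta}{\pi}\right).
\]
The condition $sU(0)=1$ is now exactly the algebraic gap equation of Ref.~\cite{largeN}, which yields Eq.~(\ref{old}).

Neither step is justified. With the form factor, $U(0)\simeq\ell$ at large $\ta$. Moreover, each additional power of $1/N$ comes with a logarithm $\ln(1/m_{dyn})\sim N$. In the crossed two-loop graph of Ref.~\cite{QED2}, the second logarithm comes from nearly opposite longitudinal momenta of the two photons. When $u\sim1$, the higher powers of $u$ in Eq.~(\ref{flow}), which include additional fermion loops, are not small either.

In full QED, the higher Landau levels multiply $k^2$ in Eq.~(\ref{init}) by a function of $k$. They do not affect the leading vertices with three or more photons at $k_\parallel\ll k$ \cite{GHM}. Thus only the initial condition is changed. For $\ta\gg1$, however, the Landau pole approaches the magnetic scale. We therefore consider that limit in the LLL theory, as in Ref.~\cite{largeN}.

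\section{The dynamical mass}

Let $\langle F\rangle=\int_{k_1}\int_{k_2}wF$. This integral is invariant under permutations of the three momenta. For any function $\psi(k)$,
\begin{equation}
\int_k\psi\,\partial_sy=\frac13\Big\langle\sum_i\psi_ib_i\Big\rangle .
\label{sym}
\end{equation}
In symmetric expressions we order the momenta so that $y_1\ge y_2\ge y_3$. The symbol $\lesssim$ means an inequality up to a numerical factor, and $c$ denotes numerical constants that may change from line to line.

Let us first show that $T$ is finite. Taking $\psi=K$ gives $U'=\langle\Phi\rangle/12$, where
\begin{align}
\Phi=4\sum_iK_ib_i={}&\sum_{\rm cyc}(1-K_1K_2)(1-K_1K_3)
+(K_3-K_2)^2\left[\frac{K_2+K_3-K_1}{K_1K_2K_3}-2\right]\nonumber\\
&+(K_3-K_1)(K_2-K_1)\left[\frac{1}{K_2K_3}-2\right].
\end{align}
This is the decomposition used in the proof of Schur's inequality. Both square brackets are at least $-1$, and the cyclic sum is at least $u_1^2+2u_1u_2$. Hence
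\[
\Phi\ge u_1^2+2u_1u_2-(u_2-u_3)^2-(u_1-u_2)(u_1-u_3)\ge u_1u_2+u_1u_3+u_2u_3 ,
\]
and $U'\ge\langle u_1u_2\rangle/4$.

There are two useful lower bounds on $\langle u_1u_2\rangle$. The transform with kernel $e^{ik_1\times k_2}$ is unitary, so $\langle u_1u_2\rangle\ge U^2-\int_ku^2\ge U^2-U$. Also, since $u\le1$, at least half of $U$ comes from $k^2\ge U$. The angular average of $w$ is $1-J_0(k_1k_2)\ge\frac15\min(1,k_1^2k_2^2)$, and therefore
\begin{equation}
\langle u_1u_2\rangle\ge\tfrac1{20}\,U^2\min(1,U^2).
\label{pair}
\end{equation}
It follows that $U$ diverges in a finite time for any rotationally invariant initial condition with $U(0)>0$. This includes the initial condition of full QED. If $U(s)>1$ at some time $s$, the first bound gives
\begin{equation}
T\le s+4\ln\frac{U(s)}{U(s)-1}.
\label{Tup}
\end{equation}
At $s=0$, this already gives $T\lesssim1/\ell$ and excludes Eq.~(\ref{old}).

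Let us now turn to the sharper estimates (\ref{bounds}). For an ordered triple, we define
\[
\Delta=y_2-y_3,\qquad d=\cosh y_1\,(\cosh\Delta-1),\qquad g=e^{y_2}u_1u_2 .
\]
Equation (\ref{flow}) gives the identities
\begin{align*}
b_1&=e^{-y_1}\sinh y_2\sinh y_3-\sinh y_1\,[\cosh(y_2-y_3)-1]\quad\mbox{(and permutations)},\\
b_1+b_3&=(1-e^{y_3-y_2})\sinh y_1+(1-K_1K_2)\sinh y_3,\\
b_2+b_3&=(1-e^{y_3-y_1})\sinh y_2+(1-K_1K_2)\sinh y_3 .
\end{align*}
We use $\sinh y\le e^yu$, and also $\sinh(x+y)\ge e^y\sinh x$ to determine the sign of $b_3$. Then
\begin{equation}
\begin{gathered}
-d\le b_1\le g,\qquad 0\le b_3\le e^{y_1+y_2-y_3}u_1u_2,\\
0\le b_1+b_3\le\Delta\sinh y_1+2g,\qquad 0\le b_2+b_3\le3g .
\end{gathered}
\label{bs}
\end{equation}

As expected from the existence of a $c$-function \cite{cfun}, the flow is a gradient flow. Indeed, $b_i=\partial I/\partial y_i$ with
\begin{align*}
I&=\prod_i\sinh y_i-\prod_i\cosh y_i+\sum_i\cosh y_i-2\\
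&=(\cosh y_2-1)+(\cosh y_3-1)-e^{-y_1}\sinh y_2\sinh y_3-d .
\end{align*}
Thus $S=\langle I\rangle/3$ satisfies $S'=\int_k(\partial_sy)^2\ge0$. We also introduce
\[
V=\int_ky\ge U,\qquad D=\tfrac13\langle d\rangle,\qquad G=\big\langle e^{\min(y_1,y_2)}u_1u_2\big\rangle\ge\tfrac13\langle g\rangle ,
\]
where the pair in $G$ is not ordered. The relations $I\le g-d$ and $\sum_ib_i-I=\sum_{i<j}u_iu_j-u_1u_2u_3$ give
\begin{equation}
S\le G-D,\qquad V'\le S+2U^2 .
\label{SV}
\end{equation}

The key point is that $D$ controls $G$ whenever the screening is strong. In Appendix A we prove that, for every $t\ge2$,
\begin{equation}
G\lesssim e^tU^2+t^{-2}\ln(2+U)\,D .
\label{key}
\end{equation}
Choosing $t=c\sqrt{\ln(2+U)}$, we obtain
\begin{equation}
G\le\cE+\frac D2,\qquad S\le\cE-\frac D2,\qquad V'\le\cE-\frac D2,\qquad\cE\equiv U^2e^{c\sqrt{\ln(2+U)}} .
\label{main}
\end{equation}
In particular, neither $V$ nor $S$ can diverge before $U$ does.

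For the initial condition (\ref{init}), $e^y-1=e^{\ell-x}/x$ with $x=k^2/2$, so $V(0)\simeq\ell^2/2$. Equation (\ref{main}) then implies that $V\le\ell^2$ for $s\le\ell^{-3}$. Put $\cD=D+\ell^5$. As long as $V\le\ell^2$, we have $G\lesssim\cD$ and
\begin{equation}
\cD\lesssim e^{2\ell},\qquad\cD\lesssim\ell^2/s\quad\mbox{for }s\le\ell^{-3}.
\label{Dbound}
\end{equation}
Both bounds follow from $D\le2(\cE-S)$ and the monotonicity of $S$. For the first one, $-I\lesssim(e^{y_1}-1)(e^{y_2}-1)$ and $w\le k_1^2k_2^2/2$ give $-S(0)\lesssim e^{2\ell}$. For the second one, integration of Eq.~(\ref{SV}) gives $-sS(s)\le V(0)+2\ell^4s$.

Let $y_*(r)$ be the decreasing rearrangement of $y$. By definition, it has the same distribution with respect to $r\,dr$ as $y$ has with respect to $\int_k$. Applying Eq.~(\ref{pair}) to the characteristic function of $\{y>t\}$, we find that this set has size $\lesssim(\cD e^{-t})^{1/4}$ for $t\ge\ln\cD+c$. Hence
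\begin{equation}
y_*(r)\le\ln\cD+c+8\max\left(0,\ln\frac1r\right),\qquad V\lesssim U\ln\cD+1 .
\label{tail}
\end{equation}

It remains to use the approximate conservation of the first moment of $y$. Put
\[
R=\ell^{5/6}.
\]
In Appendix B we show that this moment cannot grow much, so that $V$ falls to $R^2\ln^5\ell$ before the flow ends. By Eq.~(\ref{main}), $V$ then needs a time of at least $R^{-2}e^{-c\sqrt{\ln\ell}}$ to double. This is the lower bound in Eq.~(\ref{bounds}). In Appendix C we show that the moment cannot decrease much, so that $U\gtrsim R^2/\ln^{64}\ell$ at some time $s<\ell^{-3}$. Equation (\ref{Tup}) then gives the upper bound.

\section{Conclusion}

At large $N$, the infrared dynamics of QED in a magnetic field is that of a non-Abelian Thirring model, with the guiding center of a fermion playing the role of color. This gives a closed equation for the leading term of $\ln m_{dyn}$ at any value of $\ta$. The chiral instability always occurs, in agreement with the universality of magnetic catalysis. The value of the mass, however, is not given by the rainbow approximation. At strong coupling the exponent is $N(\ln\ta)^{-5/3+o(1)}$. It is parametrically smaller than the exponent $N$ of Ref.~\cite{largeN}, and also smaller than the exponent $N/\ln\ta$ of the ladder with the full form factor.

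We have not determined the slowly varying factor left open by Eq.~(\ref{bounds}), or the preexponential factor in Eq.~(\ref{mass}). The latter requires the next order in $1/N$. The limit $N\to\infty$ was always taken first, and the regime $N\to\infty$ at fixed $\alpha_b$ is not covered by our analysis.

\appendix

\section{Proof of the inequality (\ref{key})}

For a vector $a$, let $w=1-\cos(a\times b)$ and
\[
E_a[f]=\int_bw\,[f(a+b)-f(b)]^2 .
\]
We have
\begin{equation}
\int_ke^{y(k)}E_k[\min(y,y(k))]\lesssim D ,
\label{ED}
\end{equation}
because the symmetrized integrand on the left is proportional to $(e^{y_1}+e^{y_2})\Delta^2\lesssim d$.

We will need the following Hardy-type inequality. If $f$ is bounded and rotationally invariant, and vanishes outside a set of size $2U$, then
\begin{equation}
\int_{|b|\le|a|}wf^2\lesssim\ln(2+U)\,E_a[f].
\label{hardy}
\end{equation}
To prove it, measure lengths in units of $|a|$. Then $w=1-\cos\theta q$, where $\theta=a^2$ and $q$ is the component of $b$ normal to $a$. The support of $f$ has size at most $2U/\theta$. Let $E$ be the rescaled value of $E_a[f]$. Since $w$ is invariant under $b\to b+a$, six such shifts bound the left-hand side of Eq.~(\ref{hardy}) by a constant times
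\[
E+\min(1,\theta^2)\int_5^7f(r)^2\,dr .
\]

Divide $[5,7]$ into intervals of length $1/4$. Let $I_0$ be one of them, and put $I_n=I_0+n/2$. In the variables $r=|b|$ and $r'=|a+b|$, the measure is $rr'\,dr\,dr'/\pi q$. On $I_n\times I_{n+1}$, the quantities $q$, $|\partial q/\partial r|$ and $|\partial q/\partial r'|$ are all of order $r\sim n+1$. Therefore $w\gtrsim\min(1,\theta^2r^2)$ on at least $9/10$ of every row and every column of this square. We call such pairs $(r,r')$ good.

Any $r\in I_n$ and $r'\in I_{n+1}$ are joined by a chain of three good pairs, for at least $7/10$ of the choices of the two intermediate points. Averaging over these chains, we find that the mean of $[f(r)-f(r')]^2$ over the square obeys
\[
\delta_n^2\lesssim E_n\left[\frac1{n+1}+\frac1{\theta^2(n+1)^3}\right],\qquad\sum_nE_n\le E ,
\]
where $E_n$ is the contribution of the square to $E$. The root mean square values of $f$ on $I_n$ and $I_{n+1}$ differ by at most $\delta_n$. For some $n\lesssim1+\sqrt{U/\theta}$, the function $f$ vanishes on half of $I_{n+1}$, and its root mean square on $I_n$ is then at most $\sqrt2\,\delta_n$. Summing over $n$ and using the Cauchy--Schwarz inequality gives
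\[
\int_{I_0}f^2\,dr\lesssim E\left[\theta^{-2}+\ln(2+U/\theta)\right].
\]
Multiplication by $\min(1,\theta^2)$ proves Eq.~(\ref{hardy}).

Now consider $G$. The pairs with $\min(y_1,y_2)\le t$ contribute at most $2e^tU^2$. For the other pairs, we may assume by symmetry that $|k_2|\le|k_1|$. Take $f=(\min(y,y_1)-1)_+$, whose support has size at most $2U$. Since $e^x/x^2$ increases for $x\ge2$, we have $e^{\min(y_1,y_2)}\le4t^{-2}e^{y_1}f(k_2)^2$. Equations (\ref{hardy}) and (\ref{ED}) now give Eq.~(\ref{key}).

\section{Lower bound on $T$}

Let $\varphi=\min(|k|,R)$ and $W=\int_k\varphi y$. Initially $W\lesssim R^3$. Consider the longest interval starting at $s=0$ on which
\[
R^2\ln^5\ell\le V\le\ell^2,\qquad W\le R^3\ln^2\ell .
\]
On this interval, the region $|k|>R$ contributes at most $W/R$ to $V$, so $U\lesssim R^2\ln^2\ell$. By Eq.~(\ref{tail}), $\ln\cD\gtrsim V/U\gtrsim\ln^3\ell$. Thus $D$ exceeds any fixed power of $\ell$, and $V'\le-D/3$. Put $t=\ln D-10\ln\ell$, so that $V/U\lesssim t\lesssim\ell$. Equation (\ref{key}) gives
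\[
G\lesssim D\left(\ell^{-6}+\frac{U^2\ln\ell}{V^2}\right)\lesssim\frac{DR^2}{V}.
\]

For an ordered triple, $\chi\equiv|\varphi_2-\varphi_3|\le\varphi_1$. By Eq.~(\ref{bs}),
\begin{equation}
\sum_i\varphi_ib_i\le(\varphi_1-\chi)b_1+\chi(b_1+b_3)+\varphi_2(b_2+b_3)\le\chi\Delta\sinh y_1+cRg .
\label{Wpt}
\end{equation}
The last term contributes $\lesssim RG\lesssim DR^3/V$ to $W'$. The part of the first term with $y_1\le t$ contributes $\lesssim Rte^tU^2\lesssim DR^3/V$. For $y_1>t$, we will show that the function $\xi=\min(y,t)$ satisfies
\begin{equation}
E_a[\varphi]\lesssim\frac{R^6}{V^2}\,E_a[\xi]\qquad\mbox{for all }a .
\label{poin}
\end{equation}
Then the Cauchy--Schwarz inequality in $k_2$ and Eq.~(\ref{ED}) bound this part by $cDR^3/V$ as well.

To prove Eq.~(\ref{poin}), let $M(r)=\int_{|k|\le r}\xi$. By Eq.~(\ref{tail}), $\int_k(y-t)_+\lesssim U\ln\ell+1$, so $M(R)\ge V/2$. Choose $r$ to maximize $M(r)/\sqrt r$. Then $r\le4R$, because $M\le V$. Also $r\ge1$, because $M(r)\le tr^2/2$ and $t\ll V/\sqrt R$.

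Put $\omega(r)=\min(1,a^2r^2)$. Since $M(r/4)\le M(r)/2$, averaging $w$ over angles gives
\[
\int_{|b|\le r}w\xi\gtrsim\omega(r)M(r).
\]
Shift the disk $|b|\le r$ by $na$, where $n$ is the least integer with $n|a|\ge Cr$. On the shifted disk, $w\lesssim\omega(r)$. By rotational invariance, the integral of $\xi$ over it is
\[
\lesssim\frac{r}{n|a|}\,M(2n|a|)\lesssim C^{-1/2}M(r).
\]
For a large enough constant $C$, the integrals of $w\xi$ over the two disks therefore differ by $\gtrsim\omega(r)M(r)$. On the other hand, writing the shift as $n$ steps bounds this difference by $cnr\sqrt{\omega(r)E_a[\xi]}$. Using $n\lesssim1+r/|a|$ and $M(r)^2\gtrsim V^2r/R$, we obtain
\[
E_a[\xi]\gtrsim\frac{V^2}{Rr}\,\omega(r)\min\left(1,\frac{a^2}{r^2}\right)\gtrsim\frac{V^2}{R^2}\,\omega(R)\min\left(1,\frac{a^2}{R^2}\right).
\]
The last step holds because the middle expression decreases with $r$ for $r\ge1$. Directly from the definition of $\varphi$, $E_a[\varphi]\lesssim R^4\omega(R)\min(1,a^2/R^2)$. This proves Eq.~(\ref{poin}).

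We have found that $W'\lesssim DR^3/V\lesssim-R^3V'/V$, and hence $W\lesssim R^3\ln\ell$ on the whole interval. Since $V$ decreases, $U$ is bounded, and $T$ is finite, the interval must end with $V=R^2\ln^5\ell$. This is the statement used in the main text. Afterwards we can use $W\le RV$, and Eq.~(\ref{main}) gives
\begin{equation}
W\lesssim R^3\ln^5\ell\qquad\mbox{for all }s\le\ell^{-3}.
\label{Wbound}
\end{equation}

\section{Upper bound on $T$}

For $s\le\ell^{-3}$, define
\[
Y(s)=\min\left(3\ell,\ \ln\frac1s-5\ln\ell\right).
\]
Then $\cD\lesssim\ell^7e^Y$ by Eq.~(\ref{Dbound}), and $\int e^Yds\lesssim\ell^{-4}$.

We first derive a Brunn--Minkowski-type inequality. With $\sigma=1-1/\ell$ and $0<r_1\le r_2\le R$, it reads
\begin{equation}
y_*\big(\sigma(r_1+r_2)\big)\ge y_*(r_1)+y_*(r_2)-Y-c\ln(\ell/r_1).
\label{BM}
\end{equation}
Let $t_1=y_*(r_1)$ and $t_2=y_*(r_2)$, and let $t_3$ be the left-hand side. If $t_3>t_2-1$, the inequality follows from Eq.~(\ref{tail}). Otherwise, take rotationally invariant sets $A_i$ of size $r_i^2/2$ on which $y\ge t_i$, for $i=1,2$. The set $\{y>t_3\}$ has size at most $\sigma^2(r_1+r_2)^2/2$.

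By the Riesz rearrangement inequality \cite{LL}, the size of the set of pairs in $A_1\times A_2$ with $y_3\le t_3$ is smallest when the three sets are concentric disks. It is therefore $\gtrsim(r_1/\ell)^4$. At fixed $|k_1|$ and $|k_2|$, the inequality $w\le\eta^4\min(1,k_1^2k_2^2)$ holds only on a set of angles of measure $\lesssim\eta$. Removing these pairs, and those with $|k_1|<\eta$ or $|k_2|<\eta$, removes a set of size $\lesssim\eta R^4$. With $\eta$ a sufficiently high fixed power of $r_1/\ell$, half of the pairs survive. They have $w\ge\eta^8$ and $d\gtrsim e^{t_1+t_2-t_3}$. Thus $D\gtrsim(r_1/\ell)^ce^{t_1+t_2-t_3}$, which proves Eq.~(\ref{BM}).

Next we divide the evolution into stages $Y_j\ge Y\ge Y_j/2$, with $Y_j=3\ell\,2^{-j}$, and stop when $Y$ is of order $\ln^{64}\ell$. In stage $j$, put
\[
R_j=RY_j^{-1/3},\qquad\rho=R_jY_j^{1/8},\qquad\epsilon=Y_j^{1/4}/R_j,\qquad W_\rho=\int\min(r,\rho)\,y_*\,r\,dr .
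\]
By rearrangement, $\int\min(r,R)\,y_*\,r\,dr\le W$. Equations (\ref{Wbound}) and (\ref{tail}) therefore give
\begin{equation}
y_*(r)\lesssim\frac{R^3\ln^5\ell}{r^3}\quad(r\le R),\qquad V\lesssim Y_jR_j^2+\frac{W}{R_j}\lesssim\frac{R^3\ln^5\ell}{R_j}.
\label{aux}
\end{equation}

We will follow a smoothed version of $W_\rho$. Let $f=y_*+\epsilon\min(r,\rho)$. Let $z$ be the nonincreasing function with $z\ge\epsilon\rho$ that is closest to $f$ in $L^2(r\,dr)$. Define
\[
F=W_\rho-\frac{\|f-z\|^2}{2\epsilon},\qquad h=\frac{\delta F}{\delta y_*}=\frac{z-y_*}{\epsilon}.
\]
Since $y_*+\epsilon\rho$ is an admissible trial function for $z$,
\begin{equation}
0\le W_\rho-F\lesssim\epsilon\rho^4=R^3Y_j^{-1/4}.
\label{FW}
\end{equation}

The function $z$ is the isotonic regression of $f$ \cite{iso}. It is obtained from the least concave majorant of $\int_0^rf\,r\,dr$, regarded as a function of $r^2/2$. Thus $z=f$ outside a family of disjoint intervals $(\alpha,\beta)$, called pools, and $z$ is constant on each pool. The last pool may be infinite, with $z=\epsilon\rho$. We regard a point outside the pools as a pool of zero length. With all means taken with the weight $r\,dr$, this construction has the following properties.

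(i) The function $h$ is nondecreasing in $r$ and is a function of $y_*$. On a pool, $\min(\alpha,\rho)\le h\le\min(\beta,\rho)$. In particular, $y_*$ varies by at most $\epsilon\rho$ within a pool.

(ii) If $\beta$ is the right end of a finite pool, the mean of $f$ over any interval ending at $\beta$ is at least $z(\beta)$.

(iii) For any $\beta$, the value $z(\beta)$ is at least the infimum of the means of $f$ over intervals ending at $\beta$.

By (i), $h$ can be regarded as a function of $y(k)$. Then $F'=\frac13\langle\sum_ih_ib_i\rangle$, with $0\le h_1\le h_2\le h_3\le\rho$. We claim that
\begin{equation}
y_1+y_2-y_3\ge Y\quad\Longrightarrow\quad h_3\ge h_1+h_2-\delta,\qquad\delta=cR_jY_j^{-1/4}\ln\ell .
\label{super}
\end{equation}
Write $y_i=y_*(r_i)$, and let $\beta_i\ge h_i$ be the right end of the pool containing $r_i$. We may assume that $h_1\ge1$, since otherwise the claim is trivial.

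Suppose first that $\beta_1+\beta_2\le\rho$, and put $\beta=\sigma(\beta_1+\beta_2)$. For $r\le\beta$, Eq.~(\ref{BM}) and $\epsilon\rho/\ell\le1$ give
\[
f(r)\ge f(r\beta_1/\beta)+f(r\beta_2/\beta)-Y-c\ln(\ell\beta/r).
\]
We average this over an interval ending at $\beta$. The mean with weight $r\,dr$ is unchanged by a rescaling of $r$. Hence (ii) and (iii) give
\[
z(\beta)\ge y_1+y_2+\epsilon(h_1+h_2)-Y-c\ln\ell .
\]
If $r_3\le\beta$, or if $r_3$ is in the same pool as $\beta$, then $y_3+\epsilon h_3\ge z(\beta)$, and the claim follows. In the remaining case, (i) gives $h_3\ge\beta\ge h_1+h_2-\rho/\ell$, which is also sufficient.

Suppose now that $\beta_1+\beta_2>\rho$, so that $\beta_2>\rho/2$. By (i) and Eq.~(\ref{aux}),
\[
y_2\le\tau\equiv y_*(\rho/2)+\epsilon\rho\lesssim Y_j^{5/8}\ln^5\ell .
\]
Then $y_1\ge Y-\tau$, and $y_*(h_1)\ge y_*(\beta_1)\ge Y-2\tau$. Iterating Eq.~(\ref{BM}) a number of times $n\simeq Y/c\tau\ll\ell$ gives $y_*(nh_1/2)\ge Y/2$. By Eq.~(\ref{aux}), $nh_1\lesssim R_j\ln^{5/3}\ell$. Therefore $h_1\lesssim R_jY_j^{-3/8}\ln^{20/3}\ell\le\delta$. Since $h_3\ge h_2$, the claim follows in this case too.

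For the triples in Eq.~(\ref{super}), Eq.~(\ref{bs}) gives
\[
\sum_ih_ib_i\ge h_1b_1+(h_1-\delta)_+b_3\ge\min(h_1,\delta)\,b_1\ge-\delta\,d .
\]
For all other triples, it gives $\sum_ih_ib_i\ge(h_3-h_1-h_2)b_3\ge-\rho e^Yu_1u_2$. Thus
\[
F'\ge-\delta D-c\rho e^YU^2 .
\]
The last term integrates to $O(R)$ over all the stages. In the first term we use $D\le-2V'+2\ell^5$ and the bound on $V$ in Eq.~(\ref{aux}). Together with Eq.~(\ref{FW}), this shows that $W_\rho$ decreases in stage $j$ by at most $cR^3Y_j^{-1/4}\ln^6\ell$. The radius $\rho$ grows from one stage to the next, which can only increase $W_\rho$. The total loss is therefore $O(R^3/\ln^{10}\ell)$.

Initially, $y\ge\ell/2$ for $k^2\le\ell/2$, and $\rho\sim\ell^{5/8}$. Hence $W_\rho\gtrsim\ell^{5/2}=R^3$ at $s=0$, and the same is true at the end of the last stage. At that time, $V\ge W_\rho/R\gtrsim R^2$ and $\ln\cD\lesssim\ln^{64}\ell$. Equation (\ref{tail}) then gives $U\gtrsim R^2/\ln^{64}\ell$, as required.

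\begin{thebibliography}{99}

\bibitem{GMS1} V.P.~Gusynin, V.A.~Miransky, and I.A.~Shovkovy, Phys. Rev. Lett. {\bf 73}, 3499 (1994); Nucl. Phys. {\bf B462}, 249 (1996).

\bibitem{review} V.A.~Miransky and I.A.~Shovkovy, Phys. Rep. {\bf 576}, 1 (2015).

\bibitem{QED2} V.P.~Gusynin, V.A.~Miransky, and I.A.~Shovkovy, Phys. Rev. Lett. {\bf 83}, 1291 (1999); Nucl. Phys. {\bf B563}, 361 (1999), hep-ph/9908320.

\bibitem{largeN} V.P.~Gusynin, V.A.~Miransky, and I.A.~Shovkovy, Phys. Rev. D {\bf 67}, 107703 (2003), hep-ph/0304059.

\bibitem{LW} C.N.~Leung and S.-Y.~Wang, Nucl. Phys. {\bf B747}, 266 (2006), hep-ph/0510066.

\bibitem{HIO} K.~Hattori, K.~Itakura, and S.~Ozaki, Phys. Lett. B {\bf 775}, 283 (2017), arXiv:1706.04913.

\bibitem{Yak} S.A.~Brazovskii, Sov. Phys. JETP {\bf 34}, 1286 (1972); V.M.~Yakovenko, Phys. Rev. B {\bf 47}, 8851 (1993).

\bibitem{MPA} N.~Manoj, V.~Peri, and J.~Alicea, arXiv:2602.11396.

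\bibitem{GHM} E.V.~Gorbar, M.~Hashimoto, and V.A.~Miransky, Phys. Lett. B {\bf 611}, 207 (2005), hep-th/0501135.

\bibitem{GMP} S.M.~Girvin, A.H.~MacDonald, and P.M.~Platzman, Phys. Rev. B {\bf 33}, 2481 (1986).

\bibitem{Kut} D.~Kutasov, Phys. Lett. B {\bf 227}, 68 (1989).

\bibitem{GLM} B.~Gerganov, A.~LeClair, and M.~Moriconi, Phys. Rev. Lett. {\bf 86}, 4753 (2001).

\bibitem{SS} K.~Sfetsos and K.~Siampos, Nucl. Phys. {\bf B885}, 583 (2014), arXiv:1405.7803.

\bibitem{cfun} A.B.~Zamolodchikov, JETP Lett. {\bf 43}, 730 (1986); E.~Sagkrioti, K.~Sfetsos, and K.~Siampos, Nucl. Phys. {\bf B938}, 426 (2019).

\bibitem{LL} E.H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Chap.~3.

\bibitem{iso} R.E.~Barlow, D.J.~Bartholomew, J.M.~Bremner, and H.D.~Brunk, {\it Statistical Inference under Order Restrictions} (Wiley, New York, 1972).

\end{thebibliography}

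\end{document}
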